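\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\Ker{\operatorname{Ker}}
\def\Sp{\operatorname{Sp}}
\def\Sign{\operatorname{Sign}}
\def\Hom{\operatorname{Hom}}
\def\id{\operatorname{id}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\mcg{\operatorname{Mod}(\Sigma_g)}
\def\hyp{\mathcal{H}(\Sigma_g)}
\def\hb{\operatorname{Mod}(V_g)}
\def\hhb{\mathcal{H}(V_g)}

\begin{document}

\title[Handlebody bundles and Stokes' theorem]{The signature of handlebody bundles via Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Kuno and Sato for the signature of a handlebody bundle over the circle.
Closed $2$-forms become exact on the infinite cyclic cover, and two applications of Stokes' theorem reduce the intersection form to periods on the boundary of one fiber.
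We then deduce their theorem on the hyperelliptic handlebody group by evaluating on a single Dehn twist.
\end{abstract}

\maketitle

\section{Introduction}

Let $V_g$ be an oriented $3$-dimensional handlebody of genus $g$, with boundary $\Sigma_g$.
Its mapping class group $\hb$ is a subgroup of the mapping class group $\mcg$.
Meyer \cite{Meyer} expressed the signature of surface bundles over surfaces by a $2$-cocycle $\tau_g$ on $\Sp(2g;\Z)$, pulled back by the homology representation $\rho\colon\mcg\to\Sp(2g;\Z)$.
A \emph{Meyer function} on a subgroup $G\subset\mcg$ is a map $\phi\colon G\to\Q$ such that
\[
\phi(\varphi)+\phi(\psi)-\phi(\varphi\psi)=\tau_g(\rho(\varphi),\rho(\psi))
\quad\text{for all $\varphi,\psi\in G$.}
\]
The hyperelliptic mapping class group $\hyp$ carries a unique Meyer function $\phi_g^{\mathcal H}$, for which we refer to Endo \cite{Endo} and Morifuji \cite{Morifuji}.
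Kuno and Sato \cite{KS} studied the Meyer function on $\hb$ given by
\[
\phi_g^V(\varphi):=\Sign M_\varphi,
\]
where $M_\varphi$ is the mapping torus of $\varphi\colon V_g\to V_g$.
Baykur and Hirose \cite{BaykurHirose} have recently applied it to Lefschetz fibrations.

The purpose of this paper is to simplify the proofs of the two theorems of \cite{KS}.
In a symplectic basis adapted to $V_g$ (see Section~\ref{subsec:hb}), an element $\varphi\in\hb$ acts on $H_1(\Sigma_g)$ by a block matrix
$\rho(\varphi)=\begin{pmatrix}P&Q\\O_g&S\end{pmatrix}$.
Put
\[
U_\varphi:=\Ker(S-I_g)\subset\Q^g,\qquad
\langle x,y\rangle_\varphi:={}^tx\,{}^tQ\,y\quad(x,y\in U_\varphi).
\]

\begin{theorem}[Kuno--Sato]\label{thm:1}
The intersection form on $H_2(M_\varphi;\Z)$ is isomorphic to the form $\langle\ ,\ \rangle_\varphi$ on $U_\varphi\cap\Z^g$.
In particular, $\langle\ ,\ \rangle_\varphi$ is symmetric on $U_\varphi$, and its signature is $\phi_g^V(\varphi)$.
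\end{theorem}

The proof in \cite[Sections 3.2--3.5]{KS} computes $H_2(M_\varphi)$ and $H_2(M_\varphi,\partial M_\varphi)$ by two spectral sequences.
It then determines the map between these groups by following explicit singular chains through the filtration, and identifies the intersection product with a product in the homology of $S^1$ with local coefficients.
Another route, described in \cite[Remark 3.6]{KS}, passes through Walker's comparison of Meyer's cocycle with the Maslov cocycle and a formula of Gilmer and Masbaum \cite{GM} for Walker's cochain.

Our proof consists of the Wang sequence and the computation \eqref{eq:stokes}, \eqref{eq:periods}.
We write a closed $2$-form as $d\theta$ on the infinite cyclic cover of $M_\varphi$, and use Stokes' theorem to pass from $M_\varphi$ to $V_g$ and from $V_g$ to $\Sigma_g$.
This works for arbitrary forms representing relative classes and for arbitrary primitives.
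Hence there is no $2$-cycle to construct, no map from absolute to relative homology to determine, and no compatibility of products to check.

The device of integrating $d\theta\wedge d\theta$ by parts is classical, and is familiar from the Hopf invariant and from Chern--Simons theory.
The closest result of this kind that we know is due to Cantarella and Parsley \cite{CP}.
They showed that a diffeomorphism between domains in $\R^3$ changes the helicity of a closed $2$-form by a quadratic expression in its fluxes, whose coefficients come from the action on the homology of the boundary.

The second theorem concerns the hyperelliptic handlebody group $\hhb:=\hyp\cap\hb$.
The elements $t_1,s_1\in\hhb$ in its statement are defined in Section~\ref{subsec:hhb}.

\begin{theorem}[Kuno--Sato]\label{thm:2}
Let $g\ge1$, and put $\varepsilon=2$ for even $g$ and $\varepsilon=1$ for odd $g$.
The group $H^1(\hhb;\Z)=\Hom(\hhb,\Z)$ is infinite cyclic.
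It has a generator $\mu$ with $\mu(t_1)=-g/\varepsilon$ and $\mu(s_1)=2/\varepsilon$, and
\[
\phi_g^{\mathcal H}-\phi_g^V=\frac{\varepsilon}{2g+1}\,\mu .
\]
\end{theorem}

The original proof evaluates both Meyer functions on $s_1$, which requires three values of $\tau_g$ and the matrix $\rho(s_1)$.
It also uses the presentation of $\hhb$ found by Hirose and Kin \cite{HK}.
We evaluate only on the Dehn twist $t_1$, and of the presentation we need only the generators.
One step is unchanged, namely the short cobordism argument showing that $\phi_g^V$ is a Meyer function.
We include it for completeness.

Section~\ref{sec:pre} fixes conventions and states the results that we quote.
Section~\ref{sec:int} proves Theorem~\ref{thm:1}, and depends only on the notation of Section~\ref{subsec:hb}.
Section~\ref{sec:comp} proves Theorem~\ref{thm:2}.

\section{Preliminaries on handlebody groups}\label{sec:pre}

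Homology and cohomology are integral unless coefficients are shown.
Boundaries are oriented with the outward normal first, and bundles with the base first.

\subsection{Action on homology}\label{subsec:hb}

Choose disjoint oriented disks $D_1,\dots,D_g$ that cut $V_g$ into a ball.
Their boundaries $\alpha_1,\dots,\alpha_g$ form a basis of the kernel of $H_1(\Sigma_g)\to H_1(V_g)$.
Complete them by $\beta_1,\dots,\beta_g$ to a symplectic basis of $H_1(\Sigma_g)$, with $\alpha_i\cdot\beta_j=\delta_{ij}$.
An element $\varphi\in\hb$ preserves this kernel, so
\begin{equation}\label{eq:action}
\varphi_*\alpha_j=\sum_iP_{ij}\alpha_i,\qquad
\varphi_*\beta_j=\sum_i(Q_{ij}\alpha_i+S_{ij}\beta_i).
\end{equation}
Since $\varphi_*$ preserves intersection numbers, ${}^tP=S^{-1}$.

\subsection{The signature cocycle}\label{subsec:tau}

For $\varphi\in\mcg$, let $N_\varphi$ be the quotient of $[0,1]\times\Sigma_g$ by $(0,p)\sim(1,\varphi(p))$.
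Let $E(\varphi,\psi)$ be the $\Sigma_g$-bundle over a pair of pants with gluing maps $\varphi$ and $\psi$ around two of the holes, oriented so that its boundary is $(-N_\varphi)\sqcup(-N_\psi)\sqcup N_{\varphi\psi}$.
With the sign convention of \cite{KS}, Meyer's theorem \cite{Meyer} reads
\begin{equation}\label{eq:meyer}
\tau_g(\rho(\varphi),\rho(\psi))=\Sign E(\varphi,\psi).
\end{equation}
For our purposes this may be taken as the definition of $\tau_g$.

\subsection{Hyperelliptic groups}\label{subsec:hhb}

Let $g\ge1$.
Take points $p_1,\dots,p_{2g+2}$ in this order on the equator of a $3$-ball, and push the interiors of the segments $[p_{2j-1},p_{2j}]$ into the ball.
We regard $V_g$ as the double cover of the ball branched along these $g+1$ arcs.
The deck transformation $\iota$ is the hyperelliptic involution, and $\hyp$ is its centralizer in $\mcg$.

For $1\le k\le 2g+1$, let $C_k\subset\Sigma_g$ be the preimage of $[p_k,p_{k+1}]$, and let $t_k\in\hyp$ be the right-handed Dehn twist along $C_k$.
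The curves with odd index bound disks in $V_g$, and we take $\partial D_1=C_1$.
We have the braid relations and the chain relation (see \cite{FM}):
\begin{equation}\label{eq:rel}
\begin{gathered}
t_kt_{k+1}t_k=t_{k+1}t_kt_{k+1},\qquad t_kt_l=t_lt_k\quad(|k-l|\ge2),\\
(t_1t_2\cdots t_{2g+1})^{2g+2}=1.
\end{gathered}
\end{equation}
The only value of $\phi_g^{\mathcal H}$ that we use is
\begin{equation}\label{eq:endo}
\phi_g^{\mathcal H}(t_1)=\frac{g+1}{2g+1};
\end{equation}
see \cite[Lemma 3.3]{Endo} or \cite[Proposition 1.4]{Morifuji}.
For $1\le i\le g$, put
\[
r_i:=t_{2i}^{-1}t_{2i+1}^{-1}t_{2i-1}t_{2i},\qquad
s_i:=t_{2i}t_{2i+1}t_{2i-1}t_{2i}.
\]

\begin{proposition}[{Hirose--Kin \cite[Theorem A.8]{HK}}]\label{prop:gen}
The group $\hhb$ is generated by $\iota$, the twists $t_1,t_3,\dots,t_{2g+1}$, and the elements $r_i,s_i$ with $1\le i\le g$.
\end{proposition}

This generating set goes back to Hilden \cite{Hilden} and to Brendle and Hatcher \cite{BrendleHatcher}.
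For $g=1$ the statement is elementary: $\mathcal H(V_1)$ is the upper triangular subgroup of $\operatorname{SL}(2;\Z)$, generated by $\iota$ and $t_1$, and $r_1=1$, $s_1=\iota t_1^{-2}$.

\section{The intersection form of a handlebody bundle}\label{sec:int}

\subsection{Cohomology of the mapping torus}

Represent $\varphi\in\hb$ by a diffeomorphism.
The mapping torus $M=M_\varphi$ is the quotient of $\R\times V_g$ by the transformation
\[
T(t,p)=(t+1,\varphi(p)).
\]
Thus $M=([0,1]\times V_g)/(0,p)\sim(1,\varphi(p))$, as in \cite{KS}.
We identify $V_g$ with $\{0\}\times V_g$ and with its image in $M$.

\begin{lemma}\label{lem:wang}
The map $u\mapsto{}^t(u(D_1),\dots,u(D_g))$ is an isomorphism from $H^2(M,\partial M)$ onto $U_\varphi\cap\Z^g$.
\end{lemma}

\begin{proof}
Consider the Wang exact sequence of the bundle pair $(M,\partial M)$ over the circle:
\[
H^1(V_g,\Sigma_g)\longrightarrow H^2(M,\partial M)\longrightarrow H^2(V_g,\Sigma_g)
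\xrightarrow{\ \varphi^*-\id\ }H^2(V_g,\Sigma_g).
\]
The middle arrow is restriction to the fiber, and $H^1(V_g,\Sigma_g)\cong H_2(V_g)=0$.
Evaluation on the disks $D_i$ identifies $H^2(V_g,\Sigma_g)$ with $\Z^g$.
By \eqref{eq:action}, $\varphi^*$ acts there as ${}^tP=S^{-1}$, which has the same fixed vectors as $S$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}

Let $u,u'\in H^2(M,\partial M)$ correspond to $x,y\in U_\varphi\cap\Z^g$.
Represent their real classes by closed $2$-forms $\omega,\omega'$ that vanish near $\partial M$.
Under Lefschetz duality $H^2(M,\partial M)\cong H_2(M)$, the intersection number of $u$ and $u'$ is $\int_M\omega\wedge\omega'$.
We must show that it equals $\langle x,y\rangle_\varphi$.

Pull both forms back to $\R\times V_g$.
This space is homotopy equivalent to a graph, so there $\omega=d\theta$ and $\omega'=d\theta'$ for some $1$-forms $\theta,\theta'$.
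Since $T^*\omega'=\omega'$, the $1$-form
\[
\eta:=T^*\theta'-\theta'
\]
is closed.
Apply Stokes' theorem first to $\omega\wedge\theta'$ on $[0,1]\times V_g$, and then to $\theta\wedge\eta$ on $V_g$.
As $\omega$ is $T$-invariant and vanishes near $\R\times\Sigma_g$, we obtain
\begin{equation}\label{eq:stokes}
\begin{split}
\int_M\omega\wedge\omega'
&=\int_{\{1\}\times V_g}\omega\wedge\theta'-\int_{\{0\}\times V_g}\omega\wedge\theta'\\
&=\int_{V_g}\omega\wedge\eta
=\int_{\Sigma_g}\theta\wedge\eta .
\end{split}
\end{equation}

On $\R\times\Sigma_g$ the forms $\theta,\theta',\eta$ are all closed.
Integrating their differentials over $D_i$ gives
\[
\int_{\alpha_i}\theta=x_i,\qquad\int_{\alpha_i}\theta'=y_i,\qquad\int_{\alpha_i}\eta=0.
\]
Put $\gamma:=\sum_ix_i\beta_i$.
Since $Sx=x$, equation \eqref{eq:action} shows that $T_*\gamma-\gamma=\sum_i(Qx)_i\,\alpha_i$ in $H_1(\R\times\Sigma_g)=H_1(\Sigma_g)$.
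Riemann's bilinear relation for closed $1$-forms now yields
\begin{equation}\label{eq:periods}
\begin{split}
\int_{\Sigma_g}\theta\wedge\eta
&=\sum_{i=1}^g\Big(\int_{\alpha_i}\theta\int_{\beta_i}\eta-\int_{\beta_i}\theta\int_{\alpha_i}\eta\Big)\\
&=\int_\gamma\eta
=\int_{T_*\gamma-\gamma}\theta'
=\sum_{i=1}^g(Qx)_i\,y_i
={}^tx\,{}^tQ\,y .
\end{split}
\end{equation}
Theorem~\ref{thm:1} follows. \qed

\section{Comparison of the two Meyer functions}\label{sec:comp}

Throughout this section $g\ge1$.

\subsection{The cobounding property}

The following argument is that of \cite[Lemma 4.2]{KS}.

\begin{lemma}\label{lem:cob}
The function $\phi_g^V$ is a Meyer function on $\hb$.
\end{lemma}

\begin{proof}
Let $\varphi,\psi\in\hb$.
The fundamental group of a pair of pants is free, so $E(\varphi,\psi)$ is the fiberwise boundary of a $V_g$-bundle $W$ with gluing maps $\varphi$ and $\psi$.
The closed $4$-manifold $\partial W$ is obtained from $E(\varphi,\psi)$ by attaching $-M_\varphi$, $-M_\psi$ and $M_{\varphi\psi}$ along its three boundary components.
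The signature of a boundary vanishes, and the signature is additive under gluing along whole boundary components (Novikov additivity).
Therefore
\[
0=\Sign E(\varphi,\psi)-\phi_g^V(\varphi)-\phi_g^V(\psi)+\phi_g^V(\varphi\psi).
\]
Now use \eqref{eq:meyer}.
\end{proof}

\subsection{Homomorphisms on the hyperelliptic handlebody group}

The next lemma can also be read off from the presentation in \cite{HK}.
We derive it from \eqref{eq:rel} by standard braid identities.

\begin{lemma}\label{lem:hom}
Every homomorphism $f\colon\hhb\to\Q$ satisfies
\[
f(\iota)=f(r_i)=0,\qquad f(s_i)=f(s_1),\qquad f(t_{2j-1})=-\frac g2\,f(s_1)
\]
for $1\le i\le g$ and $1\le j\le g+1$.
\end{lemma}

\begin{proof}
We have $f(\iota)=0$ because $\iota^2=1$.
Fix $i$ and write $a,b,c$ for $t_{2i-1},t_{2i},t_{2i+1}$, so that $s_i=bacb$ and $r_i=b^{-1}c^{-1}ab$.
The braid relations give
\[
as_i=abacb=babcb=bacbc=s_ic,
\]
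and symmetrically $cs_i=s_ia$.
Hence $f(a)=f(c)$, and so $f(t_{2j-1})=f(t_1)$ for all $j$.
Moreover, the element $acs_i=s_iac$ of $\hhb$ equals both $(acb)^2$ and $(bac)^2$, so it commutes with $b$.
Conjugation by it interchanges $a$ and $c$, and thus sends $r_i$ to $r_i^{-1}$.
Hence $f(r_i)=0$.

Put $w_i:=t_1t_2\cdots t_{2i+1}$ for $0\le i\le g$.
For $i\ge1$ we have $w_{i-1}=va$, where $v=t_1\cdots t_{2i-2}$ commutes with $b$ and $c$.
Therefore
\[
w_i^2=w_{i-1}\,bc\,v\,abc=w_{i-1}\,v\,s_ic=w_{i-1}\,v\,as_i=w_{i-1}^2s_i .
\]
It follows that $w_g^2=t_1^2s_1\cdots s_g\in\hhb$.
The braid relations give $w_gt_kw_g^{-1}=t_{k+1}$ for $k\le2g$.
So $w_g^2$ conjugates $s_i$ to $s_{i+1}$ for $i<g$, and $f(s_i)=f(s_1)$ for all $i$.
Finally, $w_g$ has finite order by \eqref{eq:rel}, whence
\[
0=f(w_g^2)=2f(t_1)+gf(s_1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:2}}

By Lemma~\ref{lem:cob}, the functions $\phi_g^{\mathcal H}$ and $\phi_g^V$ have the same coboundary on $\hhb$.
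Hence
\[
\mu:=\frac{2g+1}{\varepsilon}\,(\phi_g^{\mathcal H}-\phi_g^V)
\]
is a homomorphism $\hhb\to\Q$.
We show that it has the stated properties.

The twist $t_1$ sends $\beta_1$ to $\alpha_1+\beta_1$ and fixes the other basis vectors.
Thus $S=I_g$ and $Q=\operatorname{diag}(1,0,\dots,0)$, and Theorem~\ref{thm:1} gives $\phi_g^V(t_1)=1$.
By \eqref{eq:endo} we get $\mu(t_1)=-g/\varepsilon$, and then Lemma~\ref{lem:hom} gives $\mu(s_1)=2/\varepsilon$.
These two numbers are coprime integers.
By the same lemma, they are the only nonzero values of $\mu$ on the generators in Proposition~\ref{prop:gen}.
So the image of $\mu$ is exactly $\Z$.

Proposition~\ref{prop:gen} and Lemma~\ref{lem:hom} also show that a homomorphism $\hhb\to\Q$ is determined by its value on $s_1$.
Every $f\in\Hom(\hhb,\Z)$ is therefore a rational multiple of $\mu$, and the multiple is an integer because $\mu$ takes the value $1$.
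Thus $\mu$ generates $H^1(\hhb;\Z)\cong\Z$. \qed

\end{document}
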